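\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath,hyperref,esint}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Doubling in every base, via concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Anderson and Hu that a measure can be $p$-adic doubling for each prime in a given finite set without being doubling. The density is piecewise linear, and the proof uses only the pigeonhole principle and concavity. The same density works on $[0,1)$ for all integer bases at once, and it yields the corresponding statements for reverse H\"older and Muckenhoupt weights.
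\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A doubling measure gives comparable mass to any two adjacent intervals of equal length. An $n$-adic doubling measure is only asked to compare siblings in the $n$-adic grid. One grid is not enough to detect doubling, and it is natural to ask whether several grids with different bases are. On the whole line the answer is trivially negative, because no $n$-adic interval has the origin in its interior: take the density equal to $1$ for $x<0$ and to $x$ for $x>0$ (see \cite[Section 2.2]{APRY}). The real question is whether doubling can fail \emph{inside} the unit interval, where the grids have no common endpoint.

The analogous question for $BMO$ goes back to unpublished work of Jones, reported in \cite{Krantz}. For measures, Boylan, Mills and Ward \cite{BMW} found an example with the bases $2$ and $3$. Anderson and Hu \cite[Theorems 1.1 and 1.2]{AH} treated two arbitrary primes and sketched the extension to finitely many. Coprime pairs of bases were then handled in \cite{ATV}, arbitrary finite sets of bases in \cite{ABMPZ}, and finally all bases at once by Anderson, Phillips, Rudenko and You \cite{APRY}. All of these constructions of measures redistribute mass over many generations of one grid and then check the other grids case by case.

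The purpose of this paper is to give a simpler proof, which reaches the strongest of these existence statements directly.

\begin{thm}\label{main}
There is a function $w:\R\to(0,1]$, equal to $1$ outside $(0,1)$, such that for every $\theta>0$ the measure $d\mu_\theta=w^\theta\,dx$ has the following properties.
\begin{enumerate}
\item[(1).] It is $n$-adic doubling for every integer $n\ge2$, with constant at most $2(8n)^{2\theta}$.
\item[(2).] It is not doubling: there are intervals $I_k$ with $2I_k\subset(0,1)$ such that $\mu_\theta(2I_k)/\mu_\theta(I_k)\to\infty$.
\end{enumerate}
Moreover, no two of the measures $\mu_\theta$ are comparable up to constant factors.
\end{thm}

In particular we obtain the main theorem of \cite{AH}.

\begin{cor}
Given primes $p_1,\dots,p_M$, infinitely many measures, on $\R$ as well as on $[0,1)$, are $p_i$-adic doubling for all $i$ and fail to be doubling.
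\end{cor}

Here is the idea. The graph of $w$ is a horizontal line with a sequence of V-shaped notches cut into it. One side of each notch is much steeper than the other, and this destroys doubling. Each notch has positive height at its tip, so moving it slightly changes $w$ by at most a factor of $2$. For a given $n$, we can move all but finitely many tips in this way onto powers of $n$. The resulting function is \emph{concave} on every $n$-adic interval that does not start at $0$, and a nonnegative concave function can be small only near the endpoints. The intervals that start at $0$ are handled by a geometric series.

Several ingredients come from earlier work. Placing the bad points where powers of all the bases nearly coincide is the idea of \cite{ABMPZ}. Letting the $k$th bad point serve only finitely many bases follows \cite{APRY}, where one also finds the observation that short $n$-adic intervals cannot cross a power of $n$. The positive height of the tip plays the role of the second half of the reweighting in \cite{AH}, which equalizes the two sides at fine scales. What is new is the two-slope notch, together with the comparison to a concave function. It replaces the iterated reweighting, the exhaustion procedure of \cite{AH} and the case analysis of \cite[Section 4]{APRY}, and no separate argument is needed to glue the pieces together.

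The estimate behind Theorem \ref{main} also applies to weights. The classes below are defined in Section \ref{applications}.

\begin{thm}\label{weights}
Let $1<r<\infty$ and $0<\theta<r-1$. Then $w^\theta\in RH_r^n\cap A_r^n$ for every $n\ge2$, but $w^\theta$ belongs to neither $RH_1$ nor $A_\infty$.
\end{thm}

This contains \cite[Theorems 1.3 and 1.4]{AH}, and their extensions to all bases in \cite{APRY}.

Section \ref{number theory} contains the pigeonhole argument, and Section \ref{selection} uses it to position the notches. Theorem \ref{main} is proved in Sections \ref{analysis 1} and \ref{analysis 2}; its proof quotes no outside result. Section \ref{applications} proves Theorem \ref{weights} and shows that the failure of doubling can be placed in any subinterval of $(0,1)$.

\section{The number theory part}\label{number theory}

For an integer $n\ge2$, write
$$
P_n:=\{n^{-1},n^{-2},n^{-3},\dots\}.
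$$
We need one fact about these sets. It is a case of Dirichlet's theorem on simultaneous approximation, and a version of it is the key lemma of \cite{ABMPZ} (see also \cite[Lemma 4.1]{APRY}).

\begin{prop}\label{dirichlet}
Let $k\ge2$ and $\eps>0$. There are arbitrarily small $z>0$ such that each of $P_2,\dots,P_k$ contains a point $y$ with $|\log(y/z)|<\eps$.
\end{prop}

\begin{proof}
Attach to each positive integer the vector of its remainders modulo $\log2,\dots,\log k$. These vectors lie in a bounded box, which we cover by finitely many cubes of side less than $\eps$. Infinitely many integers have their vectors in the same cube. Their differences give arbitrarily large $d$ such that, for each $2\le n\le k$, we have $|d-m_n\log n|<\eps$ for some integer $m_n\ge1$. Take $z=e^{-d}$ and $y=n^{-m_n}$.
\end{proof}

\section{The selection procedure}\label{selection}

In this section we fix the shape and the position of the notches. We first record the definitions, which agree with those of \cite{AH}.

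\begin{defn}
A measure $\mu$ on $\R$ is \emph{doubling} if there is a constant $C$ with $\mu(2I)\le C\mu(I)$ for all intervals $I$. Here $2I$ is concentric with $I$ and twice as long.
\end{defn}

\begin{defn}
The \emph{$n$-adic intervals} are the intervals $[jn^{-m},(j+1)n^{-m})$ with $j,m\in\Z$. Each splits into $n$ equal $n$-adic intervals, its \emph{children}. A measure $\mu$ is \emph{$n$-adic doubling} with constant $C$ if $\mu(J')\le C\mu(J'')$ whenever $J'$ and $J''$ are children of the same $n$-adic interval.
\end{defn}

For $k\ge2$, let $\phi_k:\R\to[\frac1k,1]$ be the continuous function which equals $1$ outside $(1-\frac1k,2)$, has $\phi_k(1)=\frac1k$, and is linear on $[1-\frac1k,1]$ and on $[1,2]$ (see Figure \ref{notch}).

\begin{figure}[ht]
\begin{tikzpicture}[xscale=4,yscale=2]
\draw[->] (0,0)--(2.6,0) node[right]{$t$};
\draw[->] (0,0)--(0,1.25);
\draw[thick] (0,1)--(0.8,1)--(1,0.2)--(2,1)--(2.5,1);
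\draw[dotted] (0.8,0)--(0.8,1);
\draw[dotted] (1,0)--(1,0.2)--(0,0.2);
\draw[dotted] (2,0)--(2,1);
\node[below] at (0.76,0) {$1-\frac1k$};
\node[below] at (1,0) {$1$};
\node[below] at (2,0) {$2$};
\node[left] at (0,0.2) {$\frac1k$};
\node[left] at (0,1) {$1$};
\end{tikzpicture}
\caption{The notch $\phi_k$.}
\label{notch}
\end{figure}

It has three properties:
\begin{enumerate}
\item[(a).] $\phi_k$ is concave on $(-\infty,1]$ and on $[1,\infty)$;
\item[(b).] $\phi_k(t)\ge\min\{1,|t-1|\}$ for all $t$;
\item[(c).] for fixed $k$, $\phi_k(\tau t)/\phi_k(t)\to1$ as $\tau\to1$, uniformly in $t\in\R$.
\end{enumerate}
The first two are read off the graph. The third holds because $\phi_k$ is continuous, at least $\frac1k$, and equal to $1$ outside a compact set.

By (c) and Proposition \ref{dirichlet}, we can choose successively $z_2,z_3,\ldots>0$, with $z_2\le\frac14$ and $z_{k+1}\le z_k/4$, and points $y_{k,n}\in P_n$ such that
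\begin{equation}\label{move}
\frac12\le\frac{\phi_k(x/z_k)}{\phi_k(x/y_{k,n})}\le2
\qquad\text{for all }x\in\R\text{ and }2\le n\le k.
\end{equation}

\section{The analysis part I: the measures and the failure of doubling}\label{analysis 1}

Define
$$
w(x):=\inf_{k\ge2}\phi_k(x/z_k).
$$
The intervals $(z_k/2,2z_k)$ are pairwise disjoint and lie in $(0,\frac12)$. Hence $w(x)=\phi_k(x/z_k)$ on the $k$th of them, and $w=1$ elsewhere.

\begin{proof}[Proof of Theorem \ref{main}, (2)]
Let $I_k:=[z_k,(1+\frac2k)z_k)$, so that
$$
2I_k=[(1-\tfrac1k)z_k,(1+\tfrac3k)z_k)\subset(0,1).
$$
On $I_k$ we have $w\le3/k$. On the interval $[(1-\frac1k)z_k,(1-\frac1{2k})z_k]\subset2I_k$, whose length is $|I_k|/4$, we have $w\ge1/2$. Therefore
$$
\frac{\mu_\theta(2I_k)}{\mu_\theta(I_k)}\ge\frac14\left(\frac k6\right)^\theta\longrightarrow\infty. \qedhere
$$
\end{proof}

Since $w$ is continuous on $(0,1)$ and $w(z_k)=1/k\to0$, the measures $\mu_\theta$ and $\mu_{\theta'}$ are not comparable when $\theta\ne\theta'$.

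\section{The analysis part II: $n$-adic doubling}\label{analysis 2}

We now show that on an $n$-adic interval, $w$ is rarely much smaller than its supremum. The only feature of an $n$-adic interval $J$ that we use is this:
\begin{equation}\label{star}
\text{every }y\in P_n\text{ in the interior of }J\text{ satisfies }y\le|J|.
\end{equation}
It holds because a power of $n$ larger than $|J|$ is an integer multiple of $|J|$, and so cannot be interior to $J$.

\begin{prop}\label{key}
Let $n\ge2$, and let $J$ be a bounded interval satisfying \eqref{star}. Then for all $\lambda>0$,
\begin{equation}\label{level}
\Big|\Big\{x\in J:\ w(x)<\lambda\sup_Jw\Big\}\Big|\le32n\lambda|J|.
\end{equation}
\end{prop}

\begin{proof}
Discard the notches with $k<n$ and move the others onto $P_n$; that is, let
$$
v(x):=\inf_{k\ge n}\phi_k(x/y_{k,n})\le1.
$$
By \eqref{move}, and since $\phi_k\ge1/n$ for $k<n$, we have $v/n\le w\le2v$. So the set in \eqref{level} is contained in
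$$
E:=\Big\{x\in J:\ v(x)<\delta\sup_Jv\Big\},\qquad\delta:=2n\lambda.
$$
It suffices to prove that $|E|\le16\delta|J|$, and we may assume $\delta\le\frac12$.

\medskip

\textit{Case I: no point of $P_n$ is interior to $J$.} By (a), $v$ is an infimum of concave functions on $\overline J$, so it is concave there. Given distinct $x,x'\in J$, let $e$ be an endpoint of $J$ such that $x$ lies between $e$ and $x'$. Since $v(e)\ge0$,
$$
v(x)\ge\frac{|x-e|}{|x'-e|}\,v(x')\ge\frac{\dist(x,\partial J)}{|J|}\,v(x').
$$
Thus $v(x)\ge\dist(x,\partial J)\,|J|^{-1}\sup_Jv$. Every point of $E$ is therefore within $\delta|J|$ of an endpoint, and $|E|\le2\delta|J|$.

\medskip

\textit{Case II: some point of $P_n$ is interior to $J$.} By \eqref{star}, all $x\in J$ satisfy $x<2|J|$. If $x\in E$, then $v(x)<\delta$, so (b) gives $y\in P_n$ with $|x-y|<\delta y$. In particular $y<2x<4|J|$. Summing a geometric series,
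$$
|E|\le\sum_{y\in P_n,\ y<4|J|}2\delta y\le16\delta|J|. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (1)]
Let $J$ be $n$-adic, and put $S:=\sup_Jw$ and $\lambda:=(8n)^{-2}$. The set in \eqref{level} has measure at most $|J|/(2n)$, which is half the length of a child. Hence every child $J'$ of $J$ satisfies
\begin{equation}\label{child}
\frac12(\lambda S)^\theta\,\frac{|J|}n\le\mu_\theta(J')\le S^\theta\,\frac{|J|}n.
\end{equation}
The masses of two children thus differ by a factor of at most $2\lambda^{-\theta}=2(8n)^{2\theta}$. This finishes the proof of Theorem \ref{main}.
\end{proof}

\section{Applications}\label{applications}

\subsection{Reverse H\"older and Muckenhoupt weights}

We use the conventions of \cite{AH}.

\begin{defn}
Let $1<r<\infty$. A weight $u$ is in $RH_r$, respectively $A_r$, if
$$
\left(\fint_Ju^r\right)^{1/r}\le C\fint_Ju,
\qquad\text{respectively}\qquad
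\left(\fint_Ju\right)\left(\fint_Ju^{-\frac1{r-1}}\right)^{r-1}\le C,
$$
for some $C$ and all intervals $J$. The classes $RH_r^n$ and $A_r^n$ are defined by testing only $n$-adic intervals; for $RH_r^n$ we also require $u\,dx$ to be $n$-adic doubling. Finally, $RH_1:=\bigcup_{r>1}RH_r$ and $A_\infty:=\bigcup_{r>1}A_r$, and likewise for the $n$-adic classes.
\end{defn}

\begin{proof}[Proof of Theorem \ref{weights}]
If $u$ is in $RH_1$ or in $A_\infty$, then $u\,dx$ is doubling \cite[Chapter V]{Stein}. So $w^\theta$ is in neither class.

Now let $J$ be $n$-adic and $S:=\sup_Jw$. Summing \eqref{child} over the children gives
$$
\left(\fint_Jw^{\theta r}\right)^{1/r}\le S^\theta\le2(8n)^{2\theta}\fint_Jw^\theta.
$$
Together with Theorem \ref{main}, (1), this shows $w^\theta\in RH_r^n$. Next put $s:=\theta/(r-1)<1$. By \eqref{level},
$$
\fint_J\left(\frac Sw\right)^s
=\int_0^\infty\frac{|\{x\in J:\ w(x)<t^{-1/s}S\}|}{|J|}\,dt
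\le1+32n\int_1^\infty t^{-1/s}\,dt=:K<\infty.
$$
Consequently
$$
\left(\fint_Jw^\theta\right)\left(\fint_Jw^{-s}\right)^{r-1}\le S^\theta\left(KS^{-s}\right)^{r-1}=K^{r-1},
$$
and $w^\theta\in A_r^n$.
\end{proof}

\subsection{Moving the bad intervals}

The intervals $I_k$ accumulate at $0$, whereas the construction of \cite{AH} can be carried out in any subinterval of $(0,1)$. An affine change of variable gives the same freedom here, since fractions with prime denominator are dense.

\begin{cor}
Let $\xi=j/p\in(0,1)$, where $j$ is an integer and $p$ is prime, and let $T(x):=1-x/\xi$. For every $\theta>0$, the measure $(w\circ T)^\theta\,dx$ is $n$-adic doubling for all $n\ge2$, and fails to be doubling in every neighborhood of $\xi$.
\end{cor}

\begin{proof}
Doubling fails on the intervals $T^{-1}(I_k)$, which shrink to $\xi$. Let $J$ be $n$-adic and put $N:=n^{p-1}$. We claim that $T(J)$ satisfies \eqref{star} with $N$ in place of $n$. Indeed, if $y=N^{-m}\in P_N$ is interior to $T(J)$, then
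$$
T^{-1}(y)=\frac{j\,n(N^m-1)}{p}\cdot\frac yn
$$
is interior to $J$. By Fermat's little theorem, $p$ divides $n(N^m-1)$, so this point is an integer multiple of $y/n$. Since $|J|$ and $y$ are powers of $n$, this forces $|J|\ge y$, and so $|T(J)|=|J|/\xi\ge y$.

Proposition \ref{key}, applied to $T(J)$ with the base $N$, now gives \eqref{level} for $w\circ T$ on $J$, with $32N$ in place of $32n$. The proof of Theorem \ref{main}, (1) then applies with $\lambda=(64nN)^{-1}$.
\end{proof}

\end{document}
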